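\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mathrsfs}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Acal}{\mathscr{A}}
\newcommand{\Kcal}{\mathscr{K}}
\newcommand{\Ocal}{\mathscr{O}}
\newcommand{\pfrak}{\mathfrak{p}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}

\begin{document}
\title{Bounded ranks and congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pasten deduced Honda's conjecture for elliptic curves from Lang's conjecture on logarithmic error terms in Diophantine approximation. We give a short proof by the pigeonhole principle modulo powers of one prime. It uses neither complex uniformization nor geometry of numbers, and it gives a sharper rank bound. We also show that any single place suffices, and that the constant in the error term must be allowed to depend on the set of places.
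\end{abstract}

\maketitle

\section{Introduction}

The following prediction on the growth of Mordell--Weil ranks goes back to Honda \cite[p.~98]{Honda}.

\begin{conjecture}[Honda]\label{ConjHonda}
For each abelian variety $A$ over a number field $k$, the ratio $\rk A(L)/[L:k]$ stays bounded as $L$ runs over the finite extensions of $k$.
\end{conjecture}

Restricting attention to elliptic curves and quadratic extensions, one is led to:

\begin{conjecture}[Quadratic twists]\label{ConjTwist}
For each elliptic curve $E$ over a number field $k$, the number $\rk E'(k)$ stays bounded as $E'$ runs over the quadratic twists of $E$.
\end{conjecture}

As far as we know, both problems are open. Heuristics in favor of bounded ranks, and the history of the question, can be found in \cite{PPVW}. Over $\F_p(t)$, by contrast, arbitrarily large ranks occur \cite{ShTa, Ulmer}.

Pasten \cite[Theorem 3.2]{Pasten} proved that Conjecture \ref{ConjHonda} for an elliptic curve $E$ follows from Lang's error term conjecture for $E$ and its neutral point. If $C$ is the constant in the error term, his bound is $\rk E(L)\le 4C[L:k]+3$. His proof, the only earlier one known to us, uniformizes $E(\C)$ and lifts independent points to elliptic logarithms. A lemma based on Minkowski's convex body theorem then makes a linear form in these logarithms small.

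Here we obtain $\rk E(L)\le 2C[L:k]$ by counting in a finite group. Let $\rho$ be the rank and let $\pfrak$ be a prime of $L$ of norm $q$. There are about $q^{\rho n}$ points modulo $\pfrak^{\rho n}$, so two rational points of height $O(q^{2n})$ must be congruent. Lang's inequality applied to their difference is the rank bound.

The plan of playing proximity to the neutral point against the quadratic growth of the canonical height is Pasten's. The counting device is Dirichlet's box principle. It has been applied to reductions of Mordell--Weil groups modulo varying primes, for other purposes, in \cite{Matthews, GuptaMurty}. The approximation exponent $\rho/2$ that it produces is familiar at real places, see \cite{Waldschmidt, FLMS}.

Section \ref{SecLang} states the error term conjectures. Section \ref{SecMain} contains the complete proof of Pasten's theorem (Theorem \ref{ThmMain1}), followed by his variants under a weaker hypothesis (Theorem \ref{ThmMain2} and Corollary \ref{CoroTwist}). The last two sections are complements and are not used in these proofs. In Section \ref{SecPlaces} we show that the argument works at every place. We also show that the independence of $C$ from the set of places, which is part of the conjecture as worded in \cite{Pasten} but is used in neither proof, cannot hold. Section \ref{SecFF} comments on function fields.

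\section{Lang's conjecture on error terms}\label{SecLang}

Let $X$ be a smooth projective curve over a number field $k$, with canonical sheaf $\Kcal_X$. Let $D$ be a reduced effective divisor and $\Acal$ an ample line sheaf on $X$. Heights and proximity functions $m_S(D,-)$ are logarithmic and normalized relative to $k$, as in \cite{Pasten, Vojta}. For $P\in X(k^{alg})$ with field of definition $k_P$, put $d(P)=[k_P:k]^{-1}\log|\Disc(k_P)|$. We write $\log^+t=\log\max\{1,t\}$.

Lang \cite[p.~222]{Lang} proposed that Vojta's inequality should hold with an error logarithmic in the height. The next two statements are the forms given to this proposal in \cite[Conjectures 2.2 and 2.3]{Pasten}. In both, points in the support of $D$ count among the exceptions.

\begin{conjecture}[Error term conjecture]\label{ConjLang}
Some constant $C=C(k,X,D,\Acal)>0$ has the following property. For each $r\ge 1$ and each finite set $S$ of places of $k$, the inequality
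\begin{equation}\label{EqLang}
m_S(D,P)+h_{\Kcal_X}(P)<d(P)+C\log^+h_\Acal(P)
\end{equation}
has only finitely many exceptions among the points $P\in X(k^{alg})$ with $[k_P:k]\le r$.
\end{conjecture}

\begin{conjecture}[Weak form]\label{ConjWeak}
For each $r$ and $S$, the conclusion of Conjecture \ref{ConjLang} holds with $d(P)$ replaced by $\xi(k_P)$ for some real-valued function $\xi$. Both $C$ and $\xi$ may now depend on $k,X,D,\Acal,r$ and $S$.
\end{conjecture}

From now on $X=E$ is an elliptic curve over $k$, given by an equation
$$
y^2=x^3+Ax+B\qquad (A,B\in\Ocal_k)
$$
of discriminant $\Delta$, and $D$ is the neutral point $P_0=[0:1:0]$. We may take $h_{\Kcal_E}=0$. Since the polar divisor of $x$ is $2P_0$, we may also take
\begin{equation}\label{EqProx}
m_S(P_0,P)=\frac{1}{2[L:k]}\sum_{w}\log^+\|x(P)\|_w\qquad\text{for }P\in E(L)\smallsetminus\{P_0\}.
\end{equation}
Here $L/k$ is finite and $w$ runs over the places of $L$ above $S$. We have $\|a\|_w=q^{-\ord_\pfrak a}$ if $w$ is given by a prime $\pfrak$ of norm $q$, and $\|a\|_w=|a|^{[L_w:\R]}$ if $w$ is Archimedean. Other choices change these functions by bounded amounts, which affects nothing below.

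\section{Congruences and ranks}\label{SecMain}

We need two textbook facts about $E$ over a finite extension $L$ of $k$.

\smallskip
\noindent\emph{Heights.} The canonical height $\hat h$ is a quadratic form on $E(L)$, and $h_\Acal=O(1+\hat h)$. See \cite[VIII.9.3]{AEC}.

\smallskip
\noindent\emph{Reduction.} For a prime $\pfrak\nmid\Delta$ of $L$ and $m\ge1$, the reduction map $E(L)\to E(\Ocal_L/\pfrak^m)$ is a group homomorphism \cite[IV.5.3]{ATAEC}. A point $(x,y)$ in its kernel has $\ord_\pfrak y<0$ and $\ord_\pfrak(x/y)\ge m$. The equation of $E$ then gives $3\ord_\pfrak x=2\ord_\pfrak y$, so that $\ord_\pfrak x\le-2m$.

\begin{theorem}\label{ThmMain1}
Assume Conjecture \ref{ConjLang} for $(X,D)=(E,P_0)$, or just its case $S=\{v\}$ for one finite place $v\nmid\Delta$. Then $E$ satisfies Conjecture \ref{ConjHonda}. In fact,
$$
\rk E(L)\le 2C[L:k]\qquad\text{for every finite extension }L/k.
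$$
\end{theorem}

\begin{proof}
Take $S=\{v\}$ and fix $L$. Put $\rho=\rk E(L)$, which we may assume positive. Implied constants may depend on $L$, while $C$ does not. The function $d$ takes finitely many values on $E(L)$. So, absorbing the finitely many exceptions to \eqref{EqLang} in the constant, we have
\begin{equation}\label{EqKey}
m_S(P_0,P)\le C\log^+\hat h(P)+O(1)\qquad\text{for all }P\in E(L)\smallsetminus\{P_0\}.
\end{equation}

Let $\pfrak$ be a prime of $L$ above $v$, of norm $q$. The curve has at most $2q+1$ points modulo $\pfrak$, and by Hensel's lemma each has $q^{m-1}$ lifts modulo $\pfrak^m$. Hence $\#E(\Ocal_L/\pfrak^m)<3q^m$.

Fix independent points $P_1,\dots,P_\rho\in E(L)$ and let $n\ge1$. The points
$$
b_1P_1+\dots+b_\rho P_\rho\qquad(b_j\in\Z,\quad 0\le b_j<3q^n)
$$
are distinct and number at least $3q^{\rho n}$, so two of them agree modulo $\pfrak^{\rho n}$. Their difference $Q\ne P_0$ has $\ord_\pfrak x(Q)\le-2\rho n$, and $\hat h(Q)=O(q^{2n})$ because $\hat h$ is quadratic. By \eqref{EqProx} and \eqref{EqKey},
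$$
\frac{\rho\, n\log q}{[L:k]}\le m_S(P_0,Q)\le 2C\,n\log q+O(1).
$$
Dividing by $n\log q$ and letting $n\to\infty$ gives $\rho\le2C[L:k]$.
\end{proof}

The same proof recovers Theorem 3.3 and Corollary 3.4 of \cite{Pasten}, with explicit bounds.

\begin{theorem}\label{ThmMain2}
Fix $r\ge1$ and a finite place $v\nmid\Delta$. Assume Conjecture \ref{ConjWeak} for $(E,P_0)$, this $r$, and $S=\{v\}$, with constant $C$. Then $\rk E(L)\le 2Cr$ whenever $[L:k]\le r$.
\end{theorem}

\begin{proof}
As $L$ has finitely many subfields, $\xi(k_P)$ is bounded on $E(L)$. This gives \eqref{EqKey}, which is all that the previous proof used.
\end{proof}

\begin{corollary}\label{CoroTwist}
The case $r=2$ of Conjecture \ref{ConjWeak} for $(E,P_0)$ implies Conjecture \ref{ConjTwist} for $E$.
\end{corollary}

\begin{proof}
A quadratic twist $E'$ becomes isomorphic to $E$ over some $L$ with $[L:k]\le2$. Therefore $\rk E'(k)\le\rk E(L)\le4C$.
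\end{proof}

\section{The set of places}\label{SecPlaces}

Pasten applies \eqref{EqLang} at the Archimedean places, whereas we applied it at a place of good reduction. The choice turns out to be immaterial.

\begin{theorem}\label{ThmAny}
Let $S$ be any non-empty finite set of places of $k$, let $L/k$ be finite, and let $C>0$. If \eqref{EqKey} holds, then $\rk E(L)\le2C[L:k]$.
\end{theorem}

\begin{proof}
Fix a place $w$ of $L$ above $S$. We claim that for large $M$ one can split $E(L_w)$ into $O(M)$ classes so that $\|x(P-P')\|_w\gg M^2$ for any distinct $P,P'$ in one class.

Suppose that $w$ is finite, of norm $q$. We may use an equation minimal at $w$, since this changes $x$ by a fixed affine map. The points with $\ord_wx\le-2m$, together with $P_0$, form a subgroup of index $O(q^m)$ \cite[IV.3.2, VII.2.1, VII.2.2, VII.6.2]{AEC}. Take its cosets, with $q^{m-1}<M\le q^m$.

Suppose that $w$ is Archimedean and put $e=[L_w:\R]$. The Lie group $E(L_w)$ consists of one or two cosets of a torus $\R^e/\Z^e$. Cut them into $O(M)$ cubes of side at most $M^{-1/e}$. As $x$ has a double pole at $P_0$, distinct points in one cube satisfy $|x(P-P')|\gg M^{2/e}$. This proves the claim.

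Now argue as in Theorem \ref{ThmMain1}, using these classes with $M=N^\rho$ and coefficients $0\le b_j<cN$, where $c$ is a large fixed integer. We obtain $\rho\log N/[L:k]\le2C\log N+O(1)$, and we let $N\to\infty$.
\end{proof}

It matters that a single set $S$ suffices. The next result shows that Conjecture \ref{ConjLang}, with one constant for all $S$, is false for every pair $(E,P_0)$. The idea of producing $S$-units close to $1$ by the box principle is the one used by Stewart and Tijdeman \cite{SteTij} for the $abc$ conjecture. For failures of logarithmic error terms in higher dimension, see \cite{LMW}.

\begin{proposition}\label{PropS}
There is an integer $r=r(E,k)$ with the following property. For each $C>0$ there is a finite set $S$ for which \eqref{EqLang}, with $(X,D)=(E,P_0)$, fails at infinitely many points of degree at most $r$ over $k$.
\end{proposition}

\begin{proof}
Over some finite extension $K/k$, the curve $E$ has an equation
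$$
y^2=(x^2-4)(x-\alpha-\alpha^{-1})\qquad(\alpha\in K^\times).
$$
Using this coordinate $x$ in \eqref{EqProx} changes $m_S$ by a bounded function. Put $r=2[K:k]$ and $\mu=[k:\Q]$. Choose $s>2C+1$ distinct rational primes $p_1,\dots,p_s$, and let $S$ consist of the places above $\infty,p_1,\dots,p_s$. Implied constants may depend on these data, but not on the positive integer $N$ below.

The $(N+1)^s$ numbers $\sum_jb_j\log p_j$ with integers $0\le b_j\le N$ are distinct and lie in an interval of length $O(N)$. The two closest ones yield coprime integers $a>b\ge1$, composed of the $p_j$, with
$$
\log a\ll N\qquad\text{and}\qquad (a-b)/a\le\log(a/b)\ll N^{1-s}.
$$
Put $t=\alpha a/b$ and let $Q_N$ be a point of $E$ with $x(Q_N)=t+t^{-1}$. Then $h_\Acal(Q_N)=O(N)$. For each absolute value above $p\in\{\infty,p_1,\dots,p_s\}$ we have $\log^+|t+t^{-1}|=\bigl|\log|a/b|_p\bigr|+O(1)$. The numbers $\bigl|\log|a/b|_p\bigr|$ add up to $2\log a$, so
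$$
m_S(P_0,Q_N)=\mu\log a+O(1).
$$

Next, substitution in the equation of $E$ gives
$$
y(Q_N)^2=(t-t^{-1})^2\,\frac{(a-b)(\alpha a-\alpha^{-1}b)}{ab}.
$$
Let $g$ be the squarefree part of $ab$, which divides $p_1\cdots p_s$. Fix a positive integer $c$ with $c\alpha,c\alpha^{-1}\in\Ocal_K$. Then $Q_N$ is defined over $K'=K(\sqrt\delta)$, where
$$
\delta=c^2g\,(a-b)(\alpha a-\alpha^{-1}b)\in\Ocal_K.
$$
In particular $Q_N$ has degree at most $r$. Every conjugate of $\delta$ is $O(a(a-b))$, and either $K'=K$ or the discriminant of $K'/K$ divides $4\delta\neq0$. Root discriminants do not decrease in extensions, so in both cases
$$
d(Q_N)\le\frac{\log|\Disc(K')|}{[K':k]}\le\frac\mu2\log\bigl(a(a-b)\bigr)+O(1).
$$
Combining these estimates,
\begin{align*}
m_S(P_0,Q_N)-d(Q_N)-C\log^+h_\Acal(Q_N)&\ge\frac\mu2\log\frac{a}{a-b}-C\log N-O(1)\\
&\ge\Bigl(\frac{s-1}{2}-C\Bigr)\log N-O(1).
\end{align*}
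This tends to infinity with $N$, so infinitely many distinct points $Q_N$ violate \eqref{EqLang}.
\end{proof}

Thus $C$ should be allowed to depend on $S$ in Conjecture \ref{ConjLang}, while remaining independent of $r$. The proposition does not contradict this amended conjecture or Conjecture \ref{ConjWeak}, and it does not affect Pasten's argument. By Theorem \ref{ThmAny}, the amended conjecture for any one non-empty $S$ implies Honda's conjecture for $E$.

\section{Function fields}\label{SecFF}

In \cite[Section 4]{Pasten}, the lack of Archimedean places is pointed out as an obstacle to treating function fields. The proof of Theorem \ref{ThmMain1} asks for a finite residue field instead. It therefore still says nothing about function fields of complex curves.

Over a global field $L$ of characteristic $p>0$ the count goes through, with a general Weierstrass equation. What breaks down is the hypothesis: \eqref{EqKey} fails at every place of good reduction as soon as $E(L)$ has positive rank. Indeed, take a point $P$ of infinite order in the kernel of reduction modulo $\pfrak$. Multiplication by $p$ on the formal group is a power series in the $p$-th power of the parameter \cite[IV.4.4]{AEC}. Hence $p^nP$ reduces to $P_0$ modulo $\pfrak^{p^n}$. Its proximity to $P_0$ is then $\gg p^n$, although $\log^+\hat h(p^nP)=O(n)$.

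\end{document}
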